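\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Well-posedness of space-time fractional SPDEs]{A short proof of well-posedness for space-time fractional stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the equation
$$\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)+I^{1-\beta}_t[\sigma(u)\dot W(t,x)]$$
on $\rd$, with space-time white noise $\dot W$, Lipschitz $\sigma$ and bounded initial data. Mijena and Nane showed that for $d<\min\{2,\beta^{-1}\}\alpha$ it has a unique mild solution, which is continuous and has $k$th moment at most $L^k\exp(Lk^{1+\alpha/(\alpha-\beta d)}t)$. We give a short proof that uses no special functions. After exponential damping, the fundamental solution has an elementary Fourier transform in space-time, and one integral of this transform replaces the separate estimates of its size, its time increments and its space increments. One contraction, in a norm built from the moment bound, then gives the theorem.
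\end{abstract}

\maketitle

\section{Introduction}

Stochastic partial differential equations (SPDEs) with a fractional time derivative describe randomly forced diffusion in media with memory. Chen, Kim and Kim \cite{CKK} derive such equations from heat conduction. For the classical theory of SPDEs we refer to Walsh \cite{Walsh}, Dalang \cite{Dalang} and Khoshnevisan \cite{Kh}. This paper gives a short proof of the basic theorem on random field solutions in the time-fractional case, which is due to Mijena and Nane \cite[Theorem 2]{MN}.

For $0<\beta<1$, the fractional integral of order $1-\beta$ and the Caputo derivative of order $\beta$ are
$$I_t^{1-\beta}f(t)=\frac1{\Gamma(1-\beta)}\int_0^t\frac{f(s)}{(t-s)^{\beta}}\,ds,\qquad \partial_t^\beta f=I_t^{1-\beta}f'.$$
Fix $\nu>0$, $\alpha\in(0,2]$, a Lipschitz function $\sigma:\R\to\R$ and a bounded Borel function $u_0$ on $\rd$. The equation is
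\begin{equation}\label{spde}
\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)+I^{1-\beta}_t[\sigma(u)\dot W(t,x)],\qquad t>0,\ x\in\rd,
\end{equation}
with initial value $u_0$.

Its fundamental solution is the density of a time-changed process \cite{BM}. Let $X$ be an isotropic stable process in $\rd$ and let $D$ be an independent stable subordinator, with
$$\E e^{i\xi\cdot X(s)}=e^{-s\nu|\xi|^\alpha},\qquad \E e^{-\lambda D_r}=e^{-r\lambda^\beta}.$$
Put $E_t=\inf\{r\ge0:D_r>t\}$, and for $t>0$ let $G_t$ be the density of $X(E_t)$. A \emph{mild solution} of \eqref{spde} is a predictable random field $u$, equal to $u_0$ at time zero, such that for each $t>0$ and $x\in\rd$, almost surely,
\begin{equation}\label{mild}
u_t(x)=(G_t*u_0)(x)+\int_{(0,t)\times\rd}G_{t-s}(x-y)\sigma(u_s(y))\,W(ds\,dy).
\end{equation}

The work in solving \eqref{mild} lies mostly in the estimates on $G$. Mijena and Nane invert a Laplace transform to express the spatial Fourier transform of $G_t$ as a Mittag-Leffler function. Using Simon's bounds \cite{Simon} for that function and its complete monotonicity, they estimate in turn the $L^2$ norm of $G$, its time increments and its space increments. They then bound the moments of the Picard iterates by induction and pass to the limit. Chen, Hu and Nualart \cite{CHN} treat a wider class of equations, again through Mittag-Leffler functions and separate increment estimates. Chen and Hu \cite{CH} remove the need for monotonicity by means of local fractional derivatives. Recent work such as \cite{LHY} continues to rely on this construction of the solution.

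Our proof does not invert the Laplace transform. Extend $e^{-\gamma t}G_t(x)$ by zero to negative times, and regard it as one function on $\R^{1+d}$. Its Fourier transform is
$$\frac{\lambda^{\beta-1}}{\lambda^\beta+\nu|\xi|^\alpha},\qquad\lambda=\gamma+i\tau.$$
The inequality $\operatorname{Re}\lambda^\beta\ge0$ and a substitution bound the weighted square integral of this expression by a product of two elementary integrals. One converges because $\beta d<\alpha$, and the other because $d<2\alpha$. This one computation gives all three estimates on $G$, since increments in time and in space are now both translations of $\R^{1+d}$. We also take the desired moment bound as the definition of a norm. A single fixed point in that norm has all the required moments and is continuous, so there are no iterates to estimate. Beyond the basic properties of stable processes and of the Walsh integral, we use four tools: Plancherel's theorem, the Burkholder--Davis--Gundy (BDG) inequality, Kolmogorov's continuity theorem and the contraction principle. The proof in \cite{MN} uses all four as well.

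Several ideas are borrowed. Exponential weights in fixed point arguments go back to Bielecki \cite{Bielecki}. Their use with the sharp BDG constant to bound moments of SPDEs, in the form of a stochastic Young inequality, comes from Foondun and Khoshnevisan \cite{FK} and Conus and Khoshnevisan \cite{CK}. Estimating a kernel through its Laplace transform on a vertical line is a standard device for Volterra equations \cite{Pruss,CDP}, and fractional Sobolev conditions on Volterra kernels appear in \cite{ACLP}. Space-time Fourier transforms are used for fractional equations with additive noise in \cite{CLX,AAMM}, and time and space integrals are separated by scaling in \cite{CHN,AAMM}. Our contribution is to reduce the nonlinear theorem to the single integral \eqref{key} and a single contraction.

The paper is arranged as follows. Section 2 computes the transform of $G$, treats the initial term, and states the probabilistic tools. Section 3 proves the kernel estimate, Lemma \ref{lem:kernel}, and applies it to stochastic convolutions. The main result is Theorem \ref{thm:main} in Section 4. No result of \cite{MN} is used in the proofs. We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, and $\|u_0\|_\infty=\sup|u_0|$.

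\section{Preliminaries}

We assume from now on that $d<\min\{2,\beta^{-1}\}\alpha$, and we set
$$H=\frac\beta\alpha,\qquad \rho=1-\frac{\beta d}{\alpha},\qquad \eps=\frac14\min\{\rho,\,2\alpha-d\}.$$
All three numbers lie in $(0,1)$. By the self-similarity of $D$ and $X$, the variable $E_t$ has the law of $t^\beta E_1$, and $X(E_t)$ has the law of $t^HX(E_1)$. So we may take
\begin{equation}\label{scaling}
G_t(x)=t^{-Hd}G_1(t^{-H}x).
\end{equation}
For $\gamma>0$ define $K_\gamma\in L^1(\R^{1+d})$ by
$$K_\gamma(t,x)=e^{-\gamma t}G_t(x)\quad(t>0),\qquad K_\gamma(t,x)=0\quad(t\le0).$$
The following formula is well known, and we include its derivation. Complex powers are principal values.

\begin{lem}\label{lem:symbol}
For $(\tau,\xi)\in\R\times\rd$ and $\lambda=\gamma+i\tau$,
$$\widehat K_\gamma(\tau,\xi):=\int_{\R^{1+d}} e^{-i\tau t-i\xi\cdot x}K_\gamma(t,x)\,dt\,dx=\frac{\lambda^{\beta-1}}{\lambda^\beta+\nu|\xi|^\alpha}.$$
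\end{lem}

\begin{proof}
Let $a=\nu|\xi|^\alpha$. Conditioning on $E_t$ gives
$$\int_\rd e^{-i\xi\cdot x}G_t(x)\,dx=\E e^{-aE_t}=1-\E\int_0^\infty ae^{-ar}\mathbf 1_{\{r<E_t\}}\,dr.$$
Multiply by $e^{-\lambda t}$ and integrate over $t>0$. For $t\ne D_r$, we have $r<E_t$ exactly when $t>D_r$. Also $\E e^{-\lambda D_r}=e^{-r\lambda^\beta}$ for $\operatorname{Re}\lambda>0$, by analytic continuation. Hence Fubini's theorem gives
\[
\widehat K_\gamma(\tau,\xi)=\frac1\lambda-\int_0^\infty ae^{-ar}\,\frac{\E e^{-\lambda D_r}}{\lambda}\,dr=\frac1\lambda\Big(1-\frac a{a+\lambda^\beta}\Big).\qedhere
\]
\end{proof}

Next we treat the first term of \eqref{mild}. Put
$$J_t(x)=\int_\rd G_1(y)\,u_0(x-t^Hy)\,dy,\qquad t\ge0,\ x\in\rd.$$
Then $|J|\le\|u_0\|_\infty$ and $J_0=u_0$. By \eqref{scaling}, $J_t=G_t*u_0$ for $t>0$.

\begin{lem}\label{lem:initial}
The function $J$ is continuous on $(0,\infty)\times\rd$. It is continuous at $(0,x)$ if $u_0$ is continuous at $x$.
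\end{lem}

\begin{proof}
If $G_1$ is replaced by $g\in C_c(\rd)$, then $J_t(x)$ becomes
$$t^{-Hd}\int_\rd g\big(t^{-H}(x-y)\big)u_0(y)\,dy,$$
which is continuous on $(0,\infty)\times\rd$. The replacement changes $J$ by at most $\|G_1-g\|_{L^1}\|u_0\|_\infty$, which can be made arbitrarily small. The second assertion follows from the definition of $J$ by dominated convergence.
\end{proof}

Let $W$ be a space-time white noise relative to a complete right-continuous filtration. If $\Psi$ is predictable and $\E\int_0^\infty\!\int_\rd\Psi^2\,dy\,ds<\infty$, then the Walsh integral $M_r=\int_{(0,r]\times\rd}\Psi\,dW$ is a continuous martingale with $\langle M\rangle_r=\int_0^r\!\int_\rd\Psi^2\,dy\,ds$; see \cite{Walsh}. We quote two general results.

\begin{itemize}
\item \emph{BDG inequality} \cite{CarlenKree}. If $M$ is a continuous martingale with $M_0=0$, then $\|M_r\|_k^2\le4k\|\langle M\rangle_r\|_{k/2}$ for all $k\ge2$.
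\item \emph{Kolmogorov's theorem} \cite[Chapter I, Theorem 2.1]{RY}. Let $Y$ be a random field on $[0,\infty)\times\rd$ with $\|Y(z)-Y(z')\|_k\le C|z-z'|^\eps$ for all $z,z'$, where $k\eps>d+1$. Then $Y$ has a continuous version.
\end{itemize}

Let $F\in L^2(\R^{1+d})$ be non-random and zero for large times, and let $\Psi$ be predictable and bounded in $L^k(\Omega)$, where $k\ge2$. Minkowski's inequality gives $\|\int F^2\Psi^2\|_{k/2}\le\int F^2\|\Psi\|_k^2$. So the BDG inequality yields
\begin{equation}\label{bdg}
\Big\|\int_{(0,\infty)\times\rd}F\Psi\,dW\Big\|_k\le2\sqrt k\,\|F\|_{L^2}\,\sup_{s,y}\|\Psi_s(y)\|_k.
\end{equation}

\begin{defin}
For $\gamma>0$, $k\ge2$ and a random field $\Phi$, let
$$\N_{\gamma,k}(\Phi)=\sup_{t\ge0,\,x\in\rd}e^{-\gamma t}\|\Phi_t(x)\|_k.$$
The space $\mathcal L^{\gamma,2}$ consists of the predictable fields with $\N_{\gamma,2}(\Phi)<\infty$. Fields that are versions of each other are identified.
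\end{defin}

The \emph{stochastic convolution} of $\Phi\in\bigcup_{\gamma>0}\mathcal L^{\gamma,2}$ is
$$(G\circledast\Phi)_t(x)=\int_{(0,t)\times\rd}G_{t-s}(x-y)\Phi_s(y)\,W(ds\,dy),\qquad t\ge0,\ x\in\rd.$$
The next lemma shows in particular that this integral is defined.

\section{Estimates on the stochastic convolution and its increments}

The whole analysis of the kernel is in the following lemma.

\begin{lem}\label{lem:kernel}
There is a finite constant $A=A(\alpha,\beta,\nu,d)$ such that for all $\gamma\ge1$ and $h\in\R^{1+d}$,
$$\|K_\gamma\|_{L^2}\le A\gamma^{-\rho/2},\qquad \|K_\gamma(\cdot+h)-K_\gamma\|_{L^2}\le A|h|^\eps.$$
\end{lem}

\begin{proof}
Write $\zeta=(\tau,\xi)$ and $\lambda=\gamma+i\tau$. Since $\operatorname{Re}\lambda^\beta\ge0$, we have $|\lambda^\beta+a|^2\ge|\lambda|^{2\beta}+a^2$ for $a\ge0$. For fixed $\tau$, substitute $\xi=|\lambda|^H\eta$. By Lemma \ref{lem:symbol}, and because $|\lambda|\ge1$ and $H<1$,
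$$|\widehat K_\gamma(\zeta)|^2\le\frac{|\lambda|^{-2}}{1+\nu^2|\eta|^{2\alpha}},\qquad |\zeta|\le|\lambda|(1+|\eta|),\qquad d\xi=|\lambda|^{1-\rho}\,d\eta.$$
Therefore, for $\theta\in\{0,\eps\}$,
\begin{equation}\label{key}
\int_{\R^{1+d}}|\zeta|^{2\theta}|\widehat K_\gamma(\zeta)|^2\,d\zeta
\le\int_\R\frac{d\tau}{|\gamma+i\tau|^{1+\rho-2\theta}}\ \int_\rd\frac{(1+|\eta|)^{2\theta}}{1+\nu^2|\eta|^{2\alpha}}\,d\eta .
\end{equation}
The first factor is finite because $2\theta<\rho$, and on rescaling $\tau$ it is a constant times $\gamma^{2\theta-\rho}$. The second is finite because $2\theta<2\alpha-d$.

With $\theta=0$, Plancherel's theorem gives the first assertion. Translation by $h$ multiplies $\widehat K_\gamma$ by $e^{ih\cdot\zeta}$, and $|e^{ih\cdot\zeta}-1|\le2|h|^\eps|\zeta|^\eps$. So $\theta=\eps$ gives the second, since $\gamma^{2\eps-\rho}\le1$.
\end{proof}

Both bounds pass directly to the stochastic convolution. Part (i) below is the stochastic Young inequality; compare \cite{FK,CK} and \cite[Proposition 1]{MN}.

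\begin{prop}\label{prop:conv}
Let $\gamma\ge1$ and $k\ge2$, and let $\Phi$ be predictable with $\N_{\gamma,k}(\Phi)<\infty$.

\noindent (i). We have $\N_{\gamma,k}(G\circledast\Phi)\le2A\sqrt k\,\gamma^{-\rho/2}\,\N_{\gamma,k}(\Phi)$.

\noindent (ii). If $k\eps>d+1$, then $G\circledast\Phi$ has a predictable version that is continuous on $[0,\infty)\times\rd$.
\end{prop}

\begin{proof}
For $z=(t,x)\in[0,\infty)\times\rd$, put
$$Y(z):=e^{-\gamma t}(G\circledast\Phi)_t(x)=\int_{(0,\infty)\times\rd}K_\gamma(t-s,x-y)\,e^{-\gamma s}\Phi_s(y)\,W(ds\,dy).$$
Apply \eqref{bdg} to $\Psi_s(y)=e^{-\gamma s}\Phi_s(y)$, and use Lemma \ref{lem:kernel}. The choice $F=K_\gamma(z-\cdot)$ gives (i). The choice $F=K_\gamma(z-\cdot)-K_\gamma(z'-\cdot)$ gives
$$\|Y(z)-Y(z')\|_k\le2A\sqrt k\,\N_{\gamma,k}(\Phi)\,|z-z'|^\eps.$$
If $k\eps>d+1$, Kolmogorov's theorem provides a continuous version of $Y$, and hence of $G\circledast\Phi$. This version is adapted and continuous, so it is predictable.
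\end{proof}

\begin{rk}
We add two observations that are not needed below. First, $|\lambda^\beta+a|^2\le2(|\lambda|^{2\beta}+a^2)$, so for $\theta=0$ the two sides of \eqref{key} agree within a factor of $2$, in every dimension. Thus $d<\min\{2,\beta^{-1}\}\alpha$ is also necessary for $K_\gamma\in L^2$. Second, the weights $|\tau|^{2\theta}$ and $|\xi|^{2\theta}$ may be used separately in \eqref{key}, with $0<\theta\le1$. They give the exponent $\theta$ for translations in time when $2\theta<\rho$, and for translations in space when $d+2\theta<\min\{2,\beta^{-1}\}\alpha$. These thresholds match the H\"older exponents in \cite[Theorem 3.3]{CHN}.
\end{rk}

\section{Existence and uniqueness of solutions}

Fix a constant $\Lip>0$ such that
\begin{equation}\label{lip}
|\sigma(a)-\sigma(b)|\le\Lip\,|a-b|,\qquad|\sigma(a)|\le\Lip\,(1+|a|)\qquad(a,b\in\R).
\end{equation}

\begin{tm}[Mijena and Nane]\label{thm:main}
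Suppose that $d<\min\{2,\beta^{-1}\}\alpha$, that $\sigma$ satisfies \eqref{lip}, and that $u_0$ is bounded and measurable. Then \eqref{spde} has a mild solution $u\in\bigcup_{\gamma>0}\mathcal L^{\gamma,2}$ with the following properties.

\noindent (i). The field $u$ is continuous on $(0,\infty)\times\rd$, and at every point $(0,x)$ such that $u_0$ is continuous at $x$.

\noindent (ii). There is a finite constant $L$, depending only on $\Lip$, $\|u_0\|_\infty$ and the parameters $\alpha,\beta,\nu,d$, such that for all $k\ge1$ and $t\ge0$,
\begin{equation}\label{moments}
\sup_{x\in\rd}\E\big(|u_t(x)|^k\big)\le L^k\exp\big(Lk^{1+\alpha/(\alpha-\beta d)}t\big).
\end{equation}

\noindent (iii). If $v$ is a mild solution and $\sup_{t\le T,\,x\in\rd}\|v_t(x)\|_2<\infty$ for every $T>0$, then $v$ is a version of $u$.
\end{tm}

\begin{rk}
The class in (iii) includes all solutions in $\bigcup_{\gamma>0}\mathcal L^{\gamma,2}$ and all solutions satisfying a bound of the form \eqref{moments}, so (iii) contains the uniqueness statement of \cite{MN}. We have made two other points of that theorem precise. Continuity at $(0,x)$ is impossible unless $u_0$ is continuous at $x$, so (i) gives continuity wherever it can hold. Also, $\mathcal L^{\gamma,2}$ is introduced in \cite{MN} as the completion of the simple fields under $\N_{\gamma,2}$. Simple fields are square integrable in $x$, so a literal reading would exclude even the solution $u\equiv1$ for $u_0\equiv1$, $\sigma\equiv0$. The proof in \cite{MN} treats every bounded $u_0$ as an element of $\mathcal L^{\gamma,2}$, and our definition follows that usage.
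\end{rk}

\begin{rk}
The power of $k$ in \eqref{moments} cannot be lowered in general. Chen, Guo and Song \cite{CGS} prove a matching lower bound for linear $\sigma$ and constant positive $u_0$.
\end{rk}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Put
$$\Lambda=\max\{1,(4A\,\Lip)^{2/\rho}\},\qquad\gamma_k=\Lambda k^{1/\rho}.$$
With this choice, Proposition \ref{prop:conv}(i) gives the same constant for every $k\ge2$:
\begin{equation}\label{half}
\N_{\gamma_k,k}(G\circledast\Phi)\le\frac1{2\,\Lip}\,\N_{\gamma_k,k}(\Phi).
\end{equation}
Let $\mathcal B$ be the space of predictable fields, up to versions, for which the norm
$$\N(\Phi)=\sup_{k\ge2}\N_{\gamma_k,k}(\Phi)$$
is finite. This space is complete. Indeed, if $\sum_n\N(\Phi^{(n)})<\infty$, then at each $(t,x)$ the series $\sum_n\Phi^{(n)}_t(x)$ converges almost surely and in every $L^k(\Omega)$. Its sum, set to zero where the series diverges, is predictable, and its $m$th remainder has norm at most $\sum_{n>m}\N(\Phi^{(n)})$.

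\emph{Existence and continuity.} Let $\Phi\in\mathcal B$. By \eqref{lip}, $\sigma(\Phi)\in\mathcal B$. Proposition \ref{prop:conv}(ii), with any $k>(d+1)/\eps$, gives a continuous predictable version of $G\circledast\sigma(\Phi)$. Using this version, define
$$\mathcal T\Phi=J+G\circledast\sigma(\Phi).$$
By \eqref{lip} and \eqref{half}, for $\Phi,\Psi\in\mathcal B$,
\begin{equation}\label{contraction}
\N(\mathcal T\Phi)\le\|u_0\|_\infty+\tfrac12\big(1+\N(\Phi)\big),\qquad
\N(\mathcal T\Phi-\mathcal T\Psi)\le\tfrac12\,\N(\Phi-\Psi).
\end{equation}
So $\mathcal T$ is a contraction of $\mathcal B$. Its fixed point $u$ is a mild solution and lies in $\mathcal L^{\gamma_2,2}$. We take the version $J+G\circledast\sigma(u)$, which is continuous wherever $J$ is. Lemma \ref{lem:initial} now gives (i).

\emph{Moments.} The first inequality in \eqref{contraction}, with $\Phi=u$, gives $\N(u)\le R:=1+2\|u_0\|_\infty$. By the definition of $\N$, this says that
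$$\E\big(|u_t(x)|^k\big)\le R^k\exp\big(\Lambda k^{1+1/\rho}t\big)\qquad(k\ge2),$$
and $1/\rho=\alpha/(\alpha-\beta d)$. For $1\le k<2$, use $\|u_t(x)\|_k\le\|u_t(x)\|_2\le Re^{\gamma_2t}$. Thus (ii) holds with $L=\max\{R,\gamma_2\}$.

\emph{Uniqueness.} Let $v$ be as in (iii) and fix $T>0$. Put
$$w=(u-v)\mathbf 1_{\{t\le T\}},\qquad\Phi=(\sigma(u)-\sigma(v))\mathbf 1_{\{t\le T\}}.$$
Then $w=(G\circledast\Phi)\mathbf 1_{\{t\le T\}}$ and $|\Phi|\le\Lip\,|w|$. By \eqref{half},
$$\N_{\gamma_2,2}(w)\le\tfrac12\,\N_{\gamma_2,2}(w)<\infty,$$
so $w_t(x)=0$ almost surely for each $(t,x)$. Since $T$ is arbitrary, (iii) follows.
\end{proof}

\end{document}
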